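\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\newenvironment{demo}{\noindent\emph{\textbf{Proof:}}}{\hfill$\square$\medskip}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}\par\noindent}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\Lg}{\mathfrak{L}}
\newcommand{\ad}{\operatorname{ad}}
\renewcommand{\Re}{\operatorname{Re}}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Morse-Smale property for the parabolic equation on the circle
with a fixed non-linearity}
\author{Claude}
\date{Autonomous unpublished manuscript}
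\maketitle

\begin{abstract}
Joly and Raugel proved that the equation $u_t=u_{xx}+f(x,u,u_x)$ on the circle
is Morse-Smale for a generic dissipative $f$. Their perturbations are arbitrary
functions of $(x,u,u_x)$. We show that, for \emph{every} smooth $f$, it is
enough to add an affine term $b(x)u+h(x)$: the dissipative equations obtained
in this way are Morse-Smale for generic, and for almost all, $(b,h)$. Neither of
the two terms suffices alone. If $f$ is a dissipative polynomial, a forcing term
$h(x)$ does suffice, and it may be confined to any arc on which the reaction term
has degree at least three. The main tools are the lap number, Lie brackets of the
equation viewed as a control system in the variable $x$, and a second-order
condition at high frequency.
\end{abstract}

\section{Introduction}

Morse-Smale systems have simple dynamics, which survive small changes of the
equation (see \cite{Oliva} for the infinite-dimensional theory). It is therefore
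natural to ask whether a given equation can be made Morse-Smale by a small
perturbation. The value of the answer depends on the perturbations allowed. In a
model, the non-linearity is usually a prescribed law, whereas source terms and
linear rates can be adjusted. For equilibria, genericity with respect to a source
term is classical \cite{FT}. Periodic and connecting orbits are harder to handle,
since a time-independent source cannot be localized at one instant of an orbit.

\subsection{The parabolic equation on the circle: earlier results}

Let $S^1=\R/2\pi\mathbb{Z}$ and consider, in $H^s(S^1)$ with $3/2<s<2$, the equation
\begin{equation}\label{eq}
u_t=u_{xx}+F(x,u,u_x)~.
\end{equation}
We write $p$ for the third variable of $F$. We call $F$ {\sl dissipative} if, for
some $\varepsilon>0$ and some continuous function $k$,
\begin{equation}\label{diss}
|F(x,u,p)|\leq k(|u|)(1+|p|^{2-\varepsilon})~,\qquad
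uF(x,u,0)\leq 0\ \text{ for large }|u|~.
\end{equation}
Then \eqref{eq} has a compact global attractor. The equation is {\sl Morse-Smale}
if its non-wandering set is a finite union of hyperbolic equilibria and
hyperbolic periodic orbits, whose unstable and local stable manifolds are
transverse. A {\sl homoindexed orbit} is a non-constant solution converging, as
$t\to\pm\infty$, to hyperbolic equilibria of the same Morse index. The two
equilibria may coincide.

Our starting point is the following theorem. It builds on the
Poincar\'e-Bendixson theorem of Fiedler and Mallet-Paret \cite{FMP} and on the
transversality theorem of Czaja and Rocha \cite{CR}.

\begin{theorem}\label{thJR}{\bf Joly-Raugel \cite{JR1,JR2}}\\
1) Let $F$ be dissipative. If all the equilibria and periodic orbits of \eqref{eq}
are hyperbolic and there is no homoindexed orbit, then \eqref{eq} is Morse-Smale.\\
2) These conditions hold for a generic $F$ in the Whitney $C^2$ topology.
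\end{theorem}

The first statement combines Theorems 1.2 and 1.4 and Proposition 6.1 of \cite{JR2}.
The second one is proved with bump functions of $(x,u,u_x)$. Such perturbations
destroy any structure of the model, for instance its polynomial character.
Later works treat transversality in higher dimension, with the same class of
perturbations \cite{BJR}, the non-wandering set \cite{SWZ} and time-periodic
equations \cite{SZ}. In the gradient case, Brunovsk\'y and Pol\'a\v{c}ik
\cite{BP} perturb by arbitrary functions of $(x,u)$. We know of no earlier
version of Theorem \ref{thJR} in which the parameters are functions of $x$ alone.

\subsection{Main new results}

We use a notion of smallness, modelled on Aronszajn's null sets \cite{Ar}, which
is both topological and probabilistic (see \cite{Joly} for prevalence in PDEs).
Let $\Pc$ be a Fr\'echet space of parameters. Fix any linearly independent
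sequence $(\nu_n)$ whose span is dense in $\Pc$.

\begin{defi}
A subset of $\Pc$ is {\rm negligible} if it is covered by countably many closed
sets, each of which has, for some $n$, Lebesgue measure zero in every affine
subspace parallel to $\operatorname{span}(\nu_1,\dots,\nu_n)$.
\end{defi}

The complement of a negligible set is generic. By Fubini's theorem, a negligible
set also has probability zero for every almost surely convergent random series
$\mu_0+\sum\xi_n\nu_n$ whose coefficients $\xi_n$ are independent and have densities.

\begin{theorem}\label{thA}{\bf Affine perturbations}\\
Let $f\in C^\infty(S^1\times\R^2)$. For $(b,h)$ outside a negligible subset of
$C^\infty(S^1)^2$, all the equilibria and periodic orbits of
\begin{equation}\label{eqbh}
u_t=u_{xx}+f(x,u,u_x)+b(x)u+h(x)
\end{equation}
are hyperbolic and there is no homoindexed orbit. For these parameters,
\eqref{eqbh} is Morse-Smale as soon as $f+bu+h$ is dissipative.
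\end{theorem}

If $f$ is dissipative, so is $f+bu+h$ for every $b<0$ and every $h$. Thus every
smooth dissipative equation is a limit of Morse-Smale equations differing from it
by an affine term. Taking $g=1$ or $g=u$ in the next proposition shows that
neither $b$ nor $h$ can be dropped.

\begin{prop}\label{sharp}{\bf One coefficient is not enough}\\
For every $g\in C^\infty(\R)$, there is a smooth $f(u,p)$, equal to $-u^3$ outside
a compact set, such that $u_t=u_{xx}+f(u,u_x)+h(x)g(u)$ has a continuum of
periodic orbits for every smooth $h$ which is small in $C^0(S^1)$.
\end{prop}

This obstruction disappears for polynomials. A polynomial in $(u,p)$ satisfying
the growth condition in \eqref{diss} is affine in $p$.

\begin{theorem}\label{thB}{\bf Forcing terms}\\
Let $f=B(x,u)p+C(x,u)$, where $B$ and $C$ are polynomials in $u$ with coefficients
in $C^\infty(S^1)$. Assume that $\operatorname{sign}(u)\,C(x,u)\to-\infty$ as
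$|u|\to\infty$, uniformly in $x$. Let $I$ be either $S^1$, or an open arc
containing a point where $\deg_uC\geq3$. Then
$$u_t=u_{xx}+f(x,u,u_x)+h(x)$$
is Morse-Smale for all $h$ outside a negligible subset of the space of smooth
functions vanishing outside $I$.
\end{theorem}

For example, the Chafee-Infante equation with a drift,
$f=a(x)u_x+\lambda(u-u^3)$ with $\lambda>0$, and the Burgers-Huxley equation,
$f=-uu_x+u(1-u)(u-\alpha)$, become Morse-Smale under almost every forcing
supported in any prescribed arc.

\medskip
\noindent\emph{\textbf{Remark:}} Unlike \cite{JR2}, we need $f$ to be $C^\infty$,
because we use brackets of arbitrary length. We do not decide whether Theorem
\ref{thB} extends to all real analytic $f$.

\medskip
The usual Sard-Smale argument requires that a solution $\psi$ of the adjoint
equation along a degenerate orbit be non-orthogonal to some perturbation. For a
forcing term this means $\int\psi(x,t)\,dt\not\equiv0$, which may fail. We show
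instead that, for almost every parameter, a degenerate orbit would have to
persist to infinite order. We then take $x$ as the evolution variable, as in
\cite{Kirch}, so that $b$ and $h$ become controls. Persistence forces $\psi$ to
annihilate a whole Lie algebra, and we prove that this is impossible.

Several ideas are borrowed from geometric control theory. The annihilation of
brackets and our second-order condition are analogues of the conditions
satisfied by abnormal extremals \cite{AS}. Brackets were used to spread a
degenerate forcing through a PDE in \cite{ASa}, and to study closed orbits under
constrained perturbations in \cite{LRR}. The one-to-one property of degenerate
orbits comes from \cite{JR1,JR2}. The Wronskian identity of Section \ref{secalg}
is classical (see \cite{Raz}).

Section \ref{secprel} collects known facts. Persistence is proved in Section
\ref{secpers}, and its consequences are derived in Section \ref{seclie}. Section
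\ref{secalg} excludes degenerate orbits. Section \ref{seceq} deals with the
equilibria and completes the proofs. Appendix \ref{app} contains the version of
Sard's theorem that we need.

\section{Preliminaries and auxiliary results}\label{secprel}

We set $\mu=(b,h)$ and $F=f+bu+h$, and we treat two settings together.
\begin{description}
\item[(A)] $f$ is smooth, $I=S^1$ and $\Pc=C^\infty(S^1)^2$.
\item[(B)] $f$ and $I$ are as in Theorem \ref{thB}, and $\Pc$ is the space of the
pairs $(0,h)$ with $h$ smooth and vanishing outside $I$.
\end{description}
Let $\Hc$ be the closure of $\Pc$ in $L^2(S^1)^2$. A smooth function on an open
subset of $\Hc$ is {\sl flat} at $\mu_1$ if it vanishes there with all its
derivatives. By polarization and density, it is equivalent to vanish to infinite
order along each line $\mu_1+\epsilon\nu$, $\nu\in\Pc$.

The results quoted below concern one bounded orbit. They do not require
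\eqref{diss}, since $F$ may be modified outside a compact set.

\subsection{The lap number and the spectrum}\label{seclap}

Let $v$ be a non-trivial solution of $v_t=v_{xx}+av_x+cv$ on $S^1$, with smooth
coefficients. By \cite{Ang}, $v(\cdot,t)$ has finitely many zeros. Their number,
the lap number, does not increase, and it drops at each multiple zero. Hence
$\{v\neq0\}$ is open and dense, and a time-periodic $v$ has only simple zeros. The
same holds for the adjoint equation, with time reversed.

We also use \cite[Propositions 2.2 and 2.3]{JR2}. The eigenvalues
$\lambda_0,\lambda_1,\dots$ of $\partial_x^2+a(x)\partial_x+c(x)$, repeated
according to multiplicity and ordered by decreasing real part, satisfy
$\Re\lambda_{2j}>\Re\lambda_{2j+1}$. The non-zero real functions in the
generalized eigenspace of $\{\lambda_{2j-1},\lambda_{2j}\}$ have $2j$ zeros. In
particular, non-real eigenvalues are simple. For a periodic orbit of \eqref{eq},
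the Floquet multiplier $1$ has algebraic multiplicity at most two, and there is
no other multiplier on the unit circle.

\subsection{Degenerate orbits}

A {\sl degenerate orbit} is either a non-hyperbolic periodic orbit or a
homoindexed orbit. We set $\T=\R/T\mathbb{Z}$ in the first case, $T$ being the
minimal period, and $\T=\R$ in the second. Let
$$\Xc_k=H^{k+1}(\T,L^2(S^1))\cap H^k(\T,H^2(S^1))~,\qquad \Yc_k=H^k(\T,L^2(S^1))~.$$
We denote by $(\cdot,\cdot)$ the scalar product of $L^2(S^1\times\T)$, by
$L=\partial_t-\partial_x^2-F_p\partial_x-F_u$ the linearized operator along the
orbit, and by $L^*$ its formal adjoint.

\begin{lemma}\label{basic}
Let $u$ be a periodic or a homoindexed orbit, for a parameter in $\Pc$.\\
1) The map $(x,t)\in S^1\times\T\mapsto(x,u,u_x)$ is a homeomorphism onto its image.\\
2) $L$ and $L^*$ are Fredholm operators of index $0$ from $\Xc_k$ to $\Yc_k$.\\
3) If $u$ is homoindexed, then $\ker L=\R u_t$. If $u$ is periodic, the kernel of
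$(w,\tau)\mapsto Lw+\tau u_t$ has dimension one if $u$ is hyperbolic, and two otherwise.
\end{lemma}

\begin{demo}
1) In the periodic case, $u(\cdot,\cdot+\tau)-u$ has only simple zeros for
$0<\tau<T$. In the homoindexed case, the common index $m$ is even, and the map is
one to one and avoids the curves $(x,e_\pm,e_\pm')$ of the two limits
\cite[Corollary 3.5 and Proposition 3.6]{JR2}.

2) In the periodic case, $L$ is a compact perturbation of
$\partial_t-\partial_x^2+1$. On the line, a parabolic operator of this type with
hyperbolic limits is Fredholm from $\Xc_0$ to $\Yc_0$, and its index is the
difference of the two Morse indices \cite{DLS}. Differentiation in $t$ extends
this to all $k$.

3) By \cite[Corollary C.8]{JR2}, a non-zero element of $\ker L$ is asymptotic, at
each end, to a non-zero solution of the limit equation lying in a generalized
eigenspace, and it has the corresponding lap number. This number is at most $m$
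near $-\infty$, hence also near $+\infty$. The only stable eigenvalue of $e_+$
compatible with this bound is $\lambda_m$, which is simple. So the coefficient of
$e^{\lambda_mt}$ is injective on $\ker L$. In the periodic case, let $\Pi$ be the
period map. The kernel corresponds to the solutions of
$(\Pi-1)w(0)=\tau Tu_t(0)$, so its dimension is the algebraic multiplicity of the
multiplier $1$.
\end{demo}

When $\T=\R$, conjugation by $\cosh(\delta t)$ is a small perturbation of $L$ for
small $\delta>0$. So the lemma remains true in the spaces with this weight.

\section{Persistence of degenerate orbits}\label{secpers}

For a homoindexed orbit, let $e_\pm(\mu)$ be the continuations of its limits for
$\mu\in\Hc$. We set $\bar e(\mu)=\zeta(t)e_+(\mu)+(1-\zeta(t))e_-(\mu)$, where
$\zeta$ is smooth and equal to $0$ near $-\infty$ and to $1$ near $+\infty$. For a
periodic orbit, we set $\bar e=0$.

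\begin{prop}\label{persist}
For $\mu_1\in\Pc$ outside a negligible set, every degenerate orbit for the
parameter $\mu_1$ is the value at $\mu_1$ of a family $u(\mu)$ with the following
properties. There are $\omega(\mu)\in\R$ and $\psi(\mu)$, with $\omega(\mu_1)=1$ and
$\psi(\mu_1)\neq0$, such that:\\
1) for every $k$, the map $\mu\mapsto(\omega,u-\bar e,\psi)\in\R\times\Xc_k^2$ is
smooth near $\mu_1$ in $\Hc$, with a small exponential weight if $\T=\R$;\\
2) the functions
$$\omega u_t-u_{xx}-F~,\qquad \omega\psi_t+\psi_{xx}-(F_p\psi)_x+F_u\psi$$
are linear combinations of fixed elements of $C_c^\infty(S^1\times\T)$, with
coefficients which are flat at $\mu_1$;\\
3) $(\psi,\dot bu+\dot h)$ is flat at $\mu_1$ for every $(\dot b,\dot h)\in\Pc$;\\
4) in the periodic case, $(\psi,u_t)=0$.
\end{prop}

\begin{demo}
\step{Step 1: Reduction to a scalar equation}
We begin with periodic orbits, and we rescale time so that the minimal period is
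$1$. They become zeros of $\mathcal F(u,\omega,\mu)=\omega u_t-u_{xx}-F$. This map
is smooth from $\Xc_k\times\R\times\Hc$ to $\Yc_k$ for $k\geq1$, because smooth
functions act smoothly on the algebra $H^k(\T,H^1(S^1))$. In this proof, $L$
stands for $D_u\mathcal F$.

Fix a non-hyperbolic zero $(u^0,\omega^0,\mu^0)$. By Lemma \ref{basic}, the map
$(w,\tau)\mapsto Lw+\tau u^0_t$ has a kernel of dimension two and a range of
codimension one. Choose a smooth $\varphi$ outside the range. Choose smooth
$\ell_0,\ell_1$ such that $(\ell_0,w)$ and $(\ell_1,w)$ are coordinates on the
kernel and $(\ell_0,u^0_t)\neq0$. The implicit function theorem in $\Xc_1$ solves
\begin{equation}\label{LS}
\mathcal F(u,\omega,\mu)=d\,\varphi~,\qquad(\ell_0,u-u^0)=0~,\qquad(\ell_1,u-u^0)=s
\end{equation}
for $(u,\omega,d)$, as smooth functions of $(s,\mu)$ near $(0,\mu^0)$.

After a small time translation, each nearby zero of $\mathcal F$ is one of these
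solutions, with $d=0$. If it is not hyperbolic, its two-dimensional kernel
contains a non-zero element with $(\ell_0,w)=0$, and therefore $d_s=0$. By
separability, countably many such charts contain all the non-hyperbolic periodic
orbits.

We apply Lemma \ref{sard}(3) in each chart. If $\mu_1$ avoids a negligible set,
each such orbit lies on a smooth graph $s=\sigma(\mu)$ along which $d$ and $d_s$
are flat at $\mu_1$. By the chain rule, so is $d_\mu\nu$ for every $\nu$. We take
$(u,\omega)$ along this graph.

\step{Step 2: The adjoint state}
At $\mu_1$, the orbit is smooth. The linearization of \eqref{LS} is injective and
has index $0$ on each $\Xc_k$, so it is invertible. Hence $u(\mu)$ is smooth near
$\mu_1$ with values in $\Xc_k$. The transposed system
$$L^*\psi=\gamma_0\ell_0+\gamma_1\ell_1~,\qquad(\psi,u_t)=0~,\qquad(\psi,\varphi)=1$$
is then uniquely solvable, and $(\psi,\gamma_0,\gamma_1)$ is smooth in $\mu$ with
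values in $\Xc_k\times\R^2$. We differentiate the first equation of \eqref{LS} with
respect to $s$, $t$ and $\mu$, and we take the scalar product with $\psi$. This gives
$$\gamma_1=d_s~,\qquad
\gamma_0(\ell_0,u_t)+\gamma_1(\ell_1,u_t)=d\,(\psi,\varphi_t)~,\qquad
d_\mu(\dot b,\dot h)=-(\psi,\dot bu+\dot h)~.$$
So $\gamma_0$, $\gamma_1$ and $(\psi,\dot bu+\dot h)$ are flat. It remains to undo
the rescaling of time.

\step{Step 3: Homoindexed orbits}
Here $\omega=1$ and the unknown is $u-\bar e(\mu)\in\Xc_1$. The kernel of $L$ is
$\R u_t$ and its range has codimension one. We repeat the construction with
compactly supported $\varphi$ and $\ell_0$, omitting $s$, $\ell_1$, $\gamma_1$ and
the condition $(\psi,u_t)=0$. The orbits are now the zeros of a function $d(\mu)$,
and Lemma \ref{sard}(1) makes $d$ flat at $\mu_1$. Step 2 is unchanged, except that
it is carried out in the weighted spaces. The integrations by parts are
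legitimate because $\psi$ decays exponentially.
\end{demo}

In Sections \ref{seclie} and \ref{secalg}, we assume that such a family exists and
we reach a contradiction. Replacing $f$ by $f+b_1u+h_1$, we take $\mu_1=0$. Unless
$\mu$ is mentioned, $u$ and $\psi$ denote the values at $\mu=0$. They are smooth,
and $\psi u_t\neq0$ on an open dense set by Section \ref{seclap}.

\section{Lie brackets in the space variable}\label{seclie}

\subsection{The algebra annihilated by the adjoint state}

We introduce variables $u_j,p_j$, $j\geq0$, which stand for $(\omega\partial_t)^ju$
and $(\omega\partial_t)^ju_x$, with $u_0=u$ and $p_0=p$. Let
$D_t=\sum(u_{j+1}\partial_{u_j}+p_{j+1}\partial_{p_j})$. A {\sl field} is an
expression $Y=\alpha\partial_u+\beta\partial_p$, where $\alpha$ and $\beta$ are
smooth functions of $x$ and of finitely many of these variables. It acts on such
functions as the derivation
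$\sum(D_t^j\alpha\,\partial_{u_j}+D_t^j\beta\,\partial_{p_j})$. Fields form a Lie
algebra for the commutator.

The equation reads $u_x=p$, $p_x=u_1-F$. It corresponds to the derivation
$X-(bu+h)\partial_p$, where
$$X=\partial_x+p\,\partial_u+(u_1-f)\partial_p~.$$
We have
\begin{equation}\label{adX}
[X,Y]=(X\alpha-\beta)\partial_u+(X\beta-D_t\alpha+f_u\alpha+f_p\beta)\partial_p~.
\end{equation}
Let $q=F_p\psi-\psi_x$. The {\sl moment} of $Y$ is
$$\langle Y\rangle(x)=\int_\T(q\alpha+\psi\beta)\,dt~,$$
where $\alpha$ and $\beta$ are evaluated along $u(\mu)$. By Proposition
\ref{persist}, it depends smoothly on $\mu\in\Hc$, with values in $H^1(S^1)$. Up to
flat terms, $q_x=\omega\psi_t+F_u\psi$. An integration by parts in $t$ then gives
\begin{equation}\label{moment}
\partial_x\langle Y\rangle=\langle[X,Y]\rangle-h\langle[\partial_p,Y]\rangle
-b\langle[u\partial_p,Y]\rangle+\text{flat terms}~.
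\end{equation}

\begin{defi}
Let $J\subset I$ be an open arc or the whole circle. A Lie algebra $\Lg$ of fields
defined over $J$ is {\rm admissible} if it is a $C^\infty(J)$-module, contains
$\partial_p$, satisfies $[X,\Lg]\subset\Lg$, and if the moments of its elements
vanish on $J$ at $\mu=0$.
\end{defi}

\begin{lemma}\label{adm}
There is an admissible algebra over $I$. In setting (A), there is one which
contains $u\partial_p$.
\end{lemma}

\begin{demo}
Let us call {\sl controls} the fields $\partial_p$ and $u\partial_p$ in setting
(A), and the field $\partial_p$ in setting (B). Let $\mathfrak N$ be the set of the
fields $Y$ such that $\langle Y\rangle(x)$ is flat in $\mu$ for each $x\in I$. It
contains the controls, by Proposition \ref{persist}(3).

Let $Y\in\mathfrak N$ and $x\in I$. By \eqref{moment}, the right-hand side of that
formula vanishes to infinite order at $x$ along each line $\epsilon\nu$,
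$\nu\in\Pc$. Now the value $\nu(x)$ can be changed at will by a modification of
$\nu$ which is arbitrarily small in $L^2$. On the other hand, the Taylor
coefficients of the moments depend continuously on $\nu\in L^2$. Passing to the
limit, we find that
$$\langle[X,Y]\rangle-\epsilon s_2\langle[\partial_p,Y]\rangle
-\epsilon s_1\langle[u\partial_p,Y]\rangle~,$$
evaluated at $(x,\epsilon\nu)$, vanishes to infinite order for all $s_1,s_2\in\R$
(with $s_1=0$ in setting (B)). So $\mathfrak N$ is stable under brackets with $X$
and with the controls. It therefore contains the ideal generated by the controls
in the Lie algebra generated by $X$ and the controls. The $C^\infty(I)$-span of
this ideal is admissible.
\end{demo}

By Zorn's lemma, every admissible algebra is contained in a maximal one.
\emph{From now on, $\Lg$ is maximal.} When we shrink $J$, we replace $\Lg$ by a
maximal algebra containing its restriction. We shall use three simple facts.

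\smallskip
\emph{Closure.} Say that $Y_n\to Y$ if all these fields involve the same finite
set of variables and if each partial derivative of the coefficients converges
along the orbit, uniformly in $t$ and locally uniformly in $x\in J$. The limits of
elements of $\Lg$ form an admissible algebra, so they belong to $\Lg$. In
particular, if a family of elements of $\Lg$ is indexed by polynomials, through a
linear differential expression, we may replace the polynomials by smooth
functions, which may also depend on $x$.

\smallskip
\emph{Null functions.} We write $g\equiv0$ if $g$ and all its partial derivatives
vanish along the orbit over $J$. Fields with such coefficients belong to $\Lg$, by
closure. If a power of $g$ is $\equiv0$, so is $g$. For a function of $(x,u,p)$, it
is enough to check the derivatives in $(u,p)$, as one sees by differentiating in
$x$ along the orbit.

\smallskip
\emph{Weights.} Let $H\in\Lg$. Suppose that $X$, or an element of $\Lg$, is a finite
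sum of eigenvectors of $\ad H$. By Vandermonde's formula, the components with
non-zero eigenvalue, or {\sl weight}, belong to $\Lg$. The component of $X$ of
weight zero normalizes $\Lg$.

\subsection{A second-order identity}

If $W$ and $Y$ are fields, we denote by $Y'W$ the field obtained by applying $W$
to the coefficients of $Y$. Thus $[W,Y]=Y'W-W'Y$. Let $f''$ be the Hessian of $f$
in $(u,p)$.

\begin{lemma}\label{second}
Let $g_1\partial_p,g_2\partial_p\in\Lg$, where $g_2$ has compact support in
$x\in J$. Set $\eta_1=\eta$ and $\eta_2=-\eta$. Let $w_i$ be the formal series in
$1/\eta$ which solves, along the orbit,
\begin{equation}\label{resolv}
\big((\eta_i+\partial_x)^2+f_p(\eta_i+\partial_x)+f_u-\partial_t\big)w_i=g_i~.
\end{equation}
Set $z_i=(\eta_i+\partial_x)w_i$ and $W_i=w_i\partial_u+z_i\partial_p$. Then, as
formal series,
\begin{equation}\label{Q}
\iint\psi\,\big(W_2g_1+W_1g_2-f''(W_1,W_2)\big)\,dx\,dt=0~.
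\end{equation}
\end{lemma}

\begin{demo}
Let $Y_i=g_i\partial_p$, and define
$W_i=\sum_{n\geq0}(-1)^n\eta_i^{-n-1}(\ad X)^nY_i$. Its coefficients are in $\Lg$,
and $[X,W_i]=Y_i-\eta_iW_i$. By \eqref{adX}, its components along the orbit are the
series $w_i$ and $z_i$ of the statement. Leibniz's rule gives
\begin{align*}
[X,W_1'W_2]&=[X,W_1]'W_2+W_1'[X,W_2]-f''(W_1,W_2)\partial_p\\
&=Y_1'W_2+W_1'Y_2-f''(W_1,W_2)\partial_p~.
\end{align*}
Hence
$$\big(W_2g_1+W_1g_2-f''(W_1,W_2)\big)\partial_p=[X,W_1'W_2]+[W_1,Y_2]~.$$
The moment of the last term vanishes. By \eqref{moment} at $\mu=0$, the moment of
$[X,W_1'W_2]$ is the derivative of a compactly supported function of $x$.
\end{demo}

We shall apply this lemma with $g_1=e^{\xi u}a$, where $\xi\in\R$. Put
$K=\eta+\xi p$, and let $D_x$ be the total derivative along the orbit. After
conjugation by $e^{\xi u}$, the operator in \eqref{resolv} becomes
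$$K^2+\big(2K\partial_x+\xi u_{xx}+f_pK-\xi u_t\big)
+\big(\partial_x^2+f_p\partial_x+f_u-\partial_t\big)~.$$
Ordering the terms by their degree of homogeneity in $(\xi,\eta)$, we get
\begin{equation}\label{wkb}
\begin{split}
e^{-\xi u}w_1&=\frac a{K^2}+\Big(\frac{a\xi(3u_{xx}+u_t)}{K^4}
-\frac{2D_xa+f_pa}{K^3}\Big)+\dots~,\\
e^{-\xi u}z_1&=\frac a{K}+\Big(\frac{a\xi(u_{xx}+u_t)}{K^3}
-\frac{D_xa+f_pa}{K^2}\Big)+\dots~.
\end{split}
\end{equation}
Here $K^{-1}$ means $\sum_n(-\xi p)^n\eta^{-n-1}$, and the dots are terms of lower
degree. For $g_2=e^{-\xi u}a$, one changes $(\xi,\eta)$ into $(-\xi,-\eta)$. The
exponentials will cancel in \eqref{Q}, and the coefficient of each power of $\eta$
will be a Laurent polynomial in $\xi$. Therefore \eqref{Q} holds for each
homogeneous part separately. No convergence is involved.

\subsection{Two families which cannot be annihilated}

\begin{prop}\label{key1}
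Let $c$ and $c_0$ be smooth functions of $(x,u,p)$. If
$(c\phi_u+c_0\phi)\partial_p\in\Lg$ for every polynomial $\phi(u)$, then $c$
vanishes along the orbit over $J$.
\end{prop}

\begin{demo}
Let $\phi(x,u)$ be smooth, with compact support in $x\in J$. By closure, the
hypothesis applies to $e^{\xi u}/\xi$ and to $-\phi e^{-\xi u}/\xi$. So we may take
$$g_1=e^{\xi u}\Big(c+\frac{c_0}\xi\Big)~,\qquad
g_2=e^{-\xi u}\Big(c\phi-\frac{c\phi_u+c_0\phi}\xi\Big)~.$$
The factor of $\psi$ in \eqref{Q} is
$g_{1,u}w_2+g_{2,u}w_1+g_{1,p}z_2+g_{2,p}z_1-f''(W_1,W_2)$. By \eqref{wkb}, its part
of degree $-2$ is
\begin{equation}\label{deg2}
-2c^2\phi\,(3u_{xx}+u_t)\frac{\xi^2}{K^4}+2c^2(\phi_x+p\phi_u)\frac\xi{K^3}+\mathcal R~.
\end{equation}
The two displayed terms come from $g_{1,u}w_2+g_{2,u}w_1$. The remainder
$\mathcal R$ is a combination of $\phi\,\xi K^{-3}$ and of the products of $\phi$,
$\phi_x$, $\phi_u$ with $K^{-2}$ and $(\xi K)^{-1}$. Its coefficients are bounded
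and do not depend on $\phi$, $\xi$, $\eta$.

Set $\Gamma(x,u,p)=\phi(x,u)/K$, so that $\Gamma_p=-\xi\phi K^{-2}$,
$\Gamma_{pp}=2\xi^2\phi K^{-3}$ and $\Gamma_{ppp}=-6\xi^3\phi K^{-4}$. Multiplying
\eqref{deg2} by $\xi$, we obtain
\begin{equation}\label{Gam}
\iint\psi\Big(c^2\big((u_{xx}+\tfrac13u_t)\Gamma_{ppp}+\Gamma_{xpp}
+p\,\Gamma_{upp}\big)+\Lambda\Gamma\Big)\,dx\,dt=0~,
\end{equation}
where $\Lambda$ is a fixed differential operator of order at most two. Expanding in
$1/\eta$ shows that \eqref{Gam} holds for $\Gamma=\phi(x,u)p^n$ and all $n\geq0$. By
density, it holds for every smooth $\Gamma(x,u,p)$ with compact support in $x\in J$.

If $c$ does not vanish along the orbit, there is a point $(x_0,t_0)$ where
$c\,\psi u_t\neq0$. By Lemma \ref{basic}(1), near the image of this point, the whole
surface $\{(x,u,u_x)\}$ is a single graph $p=\pi(x,u)$. On this graph,
$u_{xx}=\pi_x+p\pi_u$. Take $\Gamma=\chi\,(p-\pi)^3$, where $\chi\geq0$ is a bump
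function supported near the image of $(x_0,t_0)$. Along the orbit, we have
$$\Lambda\Gamma=0~,\qquad\Gamma_{ppp}=6\chi~,\qquad
\Gamma_{xpp}+p\,\Gamma_{upp}=-6\chi u_{xx}~.$$
So \eqref{Gam} becomes $\iint\psi c^2u_t\,\chi=0$, a contradiction.
\end{demo}

\begin{prop}\label{key2}
Assume that $f_{pp}$ vanishes along the orbit over $J$. There is no
$\rho\in C^\infty(J)$ such that $\big((D_t-\rho)\phi\big)\partial_p\in\Lg$ for every
polynomial $\phi(u)$.
\end{prop}

\begin{demo}
Assume that $\rho$ exists. Take $g_1=(D_t-\rho)e^{\xi u}$ and
$g_2=(D_t-\rho)(\phi e^{-\xi u})$, with $\phi(x,u)$ as in the previous proof. The
leading terms of $w_1$ and $w_2$ are $\xi u_te^{\xi u}K^{-2}$ and
$-\xi u_t\phi e^{-\xi u}K^{-2}$. Moreover,
$$W_2g_1+W_1g_2=(\partial_t-\rho)\big(\xi e^{\xi u}w_2
+(\phi_u-\xi\phi)e^{-\xi u}w_1\big)~.$$
Since $f_{pp}=0$, the Hessian term has negative degree. After an integration by
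parts in $t$, the part of degree $0$ of \eqref{Q} reads
$$\iint(\psi_t+\rho\psi)\,u_t\,\phi\,\xi^2K^{-2}\,dx\,dt=0~.$$
As before, we may replace $\phi\,\xi^2K^{-2}$ by any test function of $(x,u,p)$.
Lemma \ref{basic}(1) then gives $\psi_t+\rho\psi=0$ on $J\times\T$. So
$\psi(x,\cdot)$ does not change sign. Since
$\int\psi\,dt=\langle\partial_p\rangle=0$, we get $\psi=0$ on $J\times\T$, which is
impossible.
\end{demo}

\section{Generic non-existence of degenerate orbits}\label{secalg}

Let $V$ be the set of the smooth functions $g(x,u,p)$ such that
$g\partial_p\in\Lg$. It is stable under $(g,k)\mapsto gk_p-g_pk$. A
{\sl multiplier} of a space of functions $\mathfrak a$ is a function $m$ such that
$m\mathfrak a\subset\mathfrak a$. Multipliers form an algebra.

\begin{lemma}\label{wron}
Let $\mathfrak a$ be a vector space of smooth functions of one variable and of
parameters, stable under $[\alpha,\beta]=\alpha\beta'-\alpha'\beta$. The Wronskian
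$\mathrm{Wr}(\alpha_1,\alpha_2,\alpha_3)$ of three elements of $\mathfrak a$ is a
multiplier. If $m$ is a multiplier and $\alpha\in\mathfrak a$, then $\alpha m'$ is a
multiplier.
\end{lemma}

\begin{demo}
We have $\alpha m'\beta=[\alpha,m\beta]-m[\alpha,\beta]$ and
$$\sum_{\sigma\in\mathfrak S_3}\operatorname{sign}(\sigma)\,
[\alpha_{\sigma1},[\alpha_{\sigma2},[\alpha_{\sigma3},\beta]]]
=-2\,\mathrm{Wr}(\alpha_1,\alpha_2,\alpha_3)\,\beta~.$$
It suffices to check the second identity on exponentials, with exponents
$a_1,a_2,a_3$ and $a$. It then says that the antisymmetrization of
$(a-a_3)(a+a_3-a_2)(a+a_3+a_2-a_1)$ is $-2$ times the Vandermonde determinant of
$(a_1,a_2,a_3)$, which is readily verified.
\end{demo}

We shall also use the following observation. Suppose that $\mathfrak a$ contains
$1$ and is closed for the convergence of Section \ref{seclie}. If $m$ and $um$ are
multipliers, and if $\chi\in C^\infty(\R)$ vanishes near $0$, then
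\begin{equation}\label{cut}
u^k\chi(m)=(um)^k\,m^{-k}\chi(m)\in\mathfrak a\qquad\text{for all }k\geq0~.
\end{equation}

\subsection{Affine perturbations}

\begin{prop}\label{affine}
If $u\partial_p\in\Lg$, then $f\equiv a(x)p+C_1(x)u+C_0(x)$ over $J$, for some
smooth functions $a$, $C_1$, $C_0$.
\end{prop}

\begin{demo}
We have $1,u\in V$. For $g\in V$, the algebra $\Lg$ contains
$$Z_g=[g\partial_p,X]=g\partial_u-(gf_p+Xg)\partial_p~.$$
In particular, $Z_1=\partial_u-f_p\partial_p$ and $Z_u=uZ_1-p\partial_p$. Since
$[\partial_p,Z_1]=-f_{pp}\partial_p$ and
$[Z_1,Z_u]-Z_1=(f_p-pf_{pp})\partial_p$, we get
\begin{equation}\label{inV}
f_{pp}\in V~,\qquad f_p-pf_{pp}\in V~.
\end{equation}

\step{Step 1: $f_{ppp}\equiv0$}
With respect to $p$, we have $\mathrm{Wr}(1,f_{pp},f_p-pf_{pp})=-f_{ppp}^2$.
Replacing $1$ by $u$ multiplies this by $u$. So $f_{ppp}^2$ belongs to the set
$\mathcal M$ of the functions $m$ such that $m$ and $um$ are multipliers of $V$.

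Both $\ad\partial_p$ and $\ad Z_1$ preserve $V\partial_p$. By Leibniz's rule,
$\partial_p$ and $Z_1$ preserve the multipliers of $V$, and hence $\mathcal M$.

Let $m\in\mathcal M$. By \eqref{cut}, Proposition \ref{key1} applies with
$c=\chi(m)$ and $c_0=0$. Since $\chi$ is arbitrary away from $0$, $m$ vanishes along
the orbit. As $(\partial_p,Z_1)$ is a frame of the $(u,p)$-plane, we conclude that
$f_{ppp}^2\equiv0$.

\step{Step 2: $f_{pp}\equiv0$, and $g_{uu}\equiv0$ for all $g\in V$ with $g_p\equiv0$}
Set $A=f_{pp}$, $\Dc=\partial_u+A$ and $V_0=\{g\in V:\ g_p\equiv0\}$. For
$g,k\in V_0$, we have $[Z_g,k\partial_p]\equiv\Dc(gk)\,\partial_p$. Therefore
\begin{equation}\label{prod}
\Dc(gk)\in V_0\qquad\text{for all }g,k\in V_0~.
\end{equation}
We introduce two closed spaces of functions of $(x,u,p)$:
$$\Wc=\{G:\ G_p\equiv0,\ \Dc G\in V\}~,\qquad
\mathfrak a=\{\alpha:\ \alpha_p\equiv0,\ \alpha\Dc\Wc\subset\Wc\}~.$$
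By \eqref{prod}, $1,u\in\Wc$ and $V_0\subset\mathfrak a$. Since
$[\alpha\Dc,\beta\Dc]=(\alpha\beta_u-\alpha_u\beta)\Dc$, Lemma \ref{wron} applies to
$\mathfrak a$, in the variable $u$.

Let $g\in V_0$. Then $g_{uu}=\mathrm{Wr}(1,u,g)$ is a multiplier of $\mathfrak a$, and
multipliers are stable under $\partial_u$ and $u\partial_u$. So, for $j\geq3$, both
$m=\partial_u^jg$ and $um$ are multipliers. With $c=\chi(m)$, \eqref{cut} gives
$u^kc\in\mathfrak a$ for all $k$. Hence
$$u^kc=u^kc\,\Dc u-u^{k+1}c\,\Dc1\in\Wc~.$$
This means that $c\phi_u+(\Dc c)\phi\in V$ for all polynomials $\phi$. By
Proposition \ref{key1}, $m$ vanishes along the orbit. We have proved that
$g_{uuu}\equiv0$ for all $g\in V_0$.

By \eqref{prod}, $V_0$ contains $A$, $1+uA$ and $2u+u^2A$. Their third derivatives
give successively $A_{uuu}\equiv0$, $A_{uu}\equiv0$ and $A_u\equiv0$. Next, for
$g\in V_0$, we have $0\equiv\partial_u^4\Dc(g^2)\equiv6Ag_{uu}^2$. Taking $g=u^2A$
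yields $A\equiv0$. Finally, $0\equiv\partial_u^3\Dc(g^2)\equiv6g_{uu}^2$ for all
$g\in V_0$.

\step{Step 3: Reduction to a polynomial}
By \eqref{inV}, we now have $f_p\in V_0$. So $f_{puu}\equiv0$ and
$\partial_u=Z_1+f_p\partial_p\in\Lg$. From $[\partial_u,X]=-f_u\partial_p$, we get
$f_u\in V$, then $f_{uu}\in V_0$, and so $f_{uuuu}\equiv0$. The Taylor series of
$f(x,\cdot,\cdot)$ at the point $(u,u_x)(x,t)$ is therefore a polynomial. This
polynomial does not depend on $t$, as one sees by differentiating. Thus
$$f\equiv(\beta u+a)p+C_3u^3+C_2u^2+C_1u+C_0~,$$
with smooth coefficients depending on $x$. Replacing $f$ by this polynomial changes
$X$ by a null field, so we may assume equality.

\step{Step 4: $\beta=0$}
Otherwise, we shrink $J$ so that $\beta$ does not vanish. Since $f_u,u,1\in V$, we
have $r=p+\theta u^2\in V$, where $\theta=3C_3/\beta$. In the coordinates $(x,u,r)$,
we have $\partial_r=\partial_p$ and $r\partial_r\in\Lg$. Moreover,
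\begin{gather*}
X=X_0+r\partial_u+\big(u_1+P(x,u)\big)\partial_r~,\\
X_0=\partial_x-\theta u^2\partial_u+\big((2\theta-\beta)u-a\big)r\partial_r~,
\end{gather*}
where $P$ is a polynomial in $u$. The three terms of $X$ have weights $0$, $1$, $-1$
for $r\partial_r$. So the last two belong to $\Lg$, and $X_0$ normalizes $\Lg$. It
follows that $u\partial_u=[u\partial_r,r\partial_u]+r\partial_r\in\Lg$.

Take the component of $(u_1+P)\partial_r$ of weight $1$ for $u\partial_u$. Since
$u\partial_r\in\Lg$, we get $u_1\partial_r\in\Lg$. We also have
$$G=[X_0,u\partial_u]=\theta u^2\partial_u+(\beta-2\theta)ur\partial_r\in\Lg~.$$
Now $[G,u\partial_r]=(3\theta-\beta)u^2\partial_r$, so Step 2 forces
$\beta=3\theta$. But then
$$[G,u^ku_1\partial_r]=(k+1)\theta\,u^{k+1}u_1\partial_r~.$$
By induction, $u^ku_1\partial_p\in\Lg$ for all $k$. This contradicts Proposition
\ref{key2}, with $\rho=0$.

\step{Step 5: $C_2=C_3=0$}
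Since $f_p=a(x)$, the field $Z_u+au\partial_p=u\partial_u-p\partial_p$ is in $\Lg$.
For this field, the terms $C_2u^2\partial_p$ and $C_3u^3\partial_p$ of $X$ have
weights $3$ and $4$. The other terms have weights at most $2$. So $C_2u^2$ and
$C_3u^3$ belong to $V_0$, and Step 2 shows that $C_2=C_3=0$.
\end{demo}

\begin{prop}\label{nodegA}
In setting (A), there is no degenerate orbit for $\mu$ outside a negligible set.
\end{prop}

\begin{demo}
Consider a family given by Proposition \ref{persist}. We apply Lemma \ref{adm} and
Proposition \ref{affine} with $J=S^1$. Along the orbit, $f$ and its first
derivatives coincide with those of an affine function. Hence
$u_t=\mathcal Au+C_0$ and $-\psi_t=\mathcal A^*\psi$, where
$\mathcal A=\partial_x^2+a\partial_x+C_1$ does not depend on time.

If $u$ is homoindexed, $\mathcal A$ is the linearization at its limits, so it is
hyperbolic. The bounded solution $u_t$ of $v_t=\mathcal Av$ is then zero, a
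contradiction.

If $u$ is periodic, a Fourier expansion in $t$ shows that $\mathcal A$ has
eigenvalues $\pm i\theta\neq0$. By Section \ref{seclap}, they are simple and they are
the only ones on the imaginary axis. Thus
$$u=\bar u(x)+\Re(e^{i\theta t}\varphi)~,\qquad\psi=\Re(e^{-i\theta t}\varphi^*)~,$$
where $\varphi$ and $\varphi^*$ are eigenfunctions of $\mathcal A$ and of its
transpose $\mathcal A^*$ for the eigenvalue $i\theta$. By simplicity,
$z=\int\varphi\varphi^*\,dx\neq0$. However, by Proposition \ref{persist}, both
$(\psi,u)=\frac T2\Re z$ and $(\psi,u_t)=\frac T2\Re(i\theta z)$ vanish.
\end{demo}

\subsection{Forcing terms}\label{secforce}

In setting (B), we put the equation in conservative form. Let
$\Phi(x,u)=\int_0^uB(x,s)\,ds$ and $R=C-\Phi_x$, so that
$f(x,u,u_x)=\partial_x(\Phi(x,u))+R(x,u)$. In this subsection, a numerical index on
a polynomial denotes the coefficient of the corresponding power of $u$.

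We call an arc {\sl regular} if the degrees $n$ of $\Phi$ and $n'$ of $R$ are
constant on it and $\max(n,n')\geq2$. The regular arcs, together with the arcs on
which $f$ is affine, cover a dense subset of $I$.

\begin{prop}\label{nodegB}
In setting (B), there is no degenerate orbit for $\mu$ outside a negligible set.
\end{prop}

\begin{demo}
Consider a family given by Proposition \ref{persist} and a regular arc
$J\subset I$. By Proposition \ref{affine}, $u\partial_p$ belongs to no admissible
algebra over a subarc of $J$.

\step{Step 1: A grading}
In the coordinates $(x,u,r)$, where $r=p+\Phi$, we have
$$X=\partial_x+(r-\Phi)\partial_u+(u_1-R)\partial_r~.$$
So $\Lg$ contains $\partial_r$, $\partial_u=[\partial_r,X]$ and, for all $k\geq1$,
the field $(\partial_u^k\Phi)\partial_u+(\partial_u^kR)\partial_r$. If $n'>n$, the
choice $k=n'-1$ gives $u\partial_r\in\Lg$, which is excluded. Hence $n\geq2$ and
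$n'\leq n$. The choice $k=n-1$ then gives $u\partial_u+\kappa u\partial_r\in\Lg$,
where $\kappa=R_n/\Phi_n$.

We replace $r$ by $r-\kappa u$. In the new coordinates, $\partial_r$, $\partial_u$
and $u\partial_u$ belong to $\Lg$, and
\begin{gather*}
X=\partial_x+(r+\kappa u-\Phi)\partial_u+(u_1-\tilde R-\kappa r)\partial_r~,\\
\tilde R=R-\kappa\Phi+(\kappa'+\kappa^2)u~.
\end{gather*}
We decompose $X$ into weights for $u\partial_u$. The field
$X_0=\partial_x-\kappa r\partial_r$ normalizes $\Lg$, and $\Lg$ contains
\begin{align*}
X_1&=-\Phi_2u^2\partial_u+(u_1-\tilde R_1u)\partial_r~,\\
X_k&=-\Phi_{k+1}u^{k+1}\partial_u-\tilde R_ku^k\partial_r\qquad(k\geq2)~.
\end{align*}

\step{Step 2: Only an equation of Burgers type remains}
Over a subarc of $J$, $\Lg$ cannot contain both a field
$G=u^2\partial_u+c(x)u\partial_r$ and a field $(u_1-\rho(x)u)\partial_r$. Indeed,
$$\big[G,\big((D_t-\rho)u^k\big)\partial_r\big]=k\big((D_t-\rho)u^{k+1}\big)\partial_r~,$$
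and Proposition \ref{key2} would be contradicted.

If $n\geq3$, then $(\ad\partial_u)^{n-2}X_{n-1}$ provides a field $G$, and
$X_1+\Phi_2G$ is of the second type. So $n=2$. In this case,
$$[X_0,X_1]-\frac{\Phi_2'}{\Phi_2}X_1=
\Big(\Big(\kappa-\frac{\Phi_2'}{\Phi_2}\Big)(u_1-\tilde R_1u)-\tilde R_1'u\Big)\partial_r\in\Lg~.$$
If $\kappa\neq\Phi_2'/\Phi_2$ on a subarc, we obtain a field of the second type, and
then $X_1$ provides a field $G$. So $\kappa=\Phi_2'/\Phi_2$. Since
$u\partial_r\notin\Lg$, we also get $\tilde R_1'=0$. To sum up, on every regular arc,
\begin{equation}\label{burg}
\deg B=1~,\qquad\deg C\leq2~,\qquad C_2=B_1'~,\qquad\tilde R_1'=0~.
\end{equation}

\step{Step 3: Use of the dissipation}
By density, $\deg C\leq2$ on $I$. The hypothesis on $I$ then implies $I=S^1$. The
behaviour of $C$ at infinity forces $C_2=0$ and $C_1<0$. By \eqref{burg} and density,
$B=B_1u+B_0(x)$ with $B_1$ constant.

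If $B_1=0$, then $f_u=C_1<0$, and $\|u_t\|_{L^\infty}$ decays exponentially by the
maximum principle. If $B_1\neq0$, then $\kappa=0$, and $R_1=C_1-B_0'$ is constant by
\eqref{burg}. This constant is the mean value of $C_1$, so it is negative. The
function $v=u_t$ solves $v_t=v_{xx}+(Bv)_x+R_1v$, and therefore
$\|v(t)\|_{L^1}\leq e^{R_1(t-s)}\|v(s)\|_{L^1}$ for $t\geq s$.

In both cases, $u_t$ is bounded on the whole time axis, so it vanishes. This is a
contradiction.
\end{demo}

\section{The equilibria and the end of the proofs}\label{seceq}

\begin{prop}\label{equil}
In both settings, all the equilibria are hyperbolic for $\mu$ outside a negligible set.
\end{prop}

\begin{demo}
\step{Step 1: The eigenvalue zero}
The equilibria are the zeros of the smooth map
$(e,\mu)\in H^2\times\Hc\mapsto e''+F(x,e,e')\in L^2$. Its derivative in $e$ is
Fredholm of index $0$. Its full derivative is onto, because a non-zero solution of
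the adjoint ordinary differential equation cannot vanish on $I$. We make a
Lyapunov-Schmidt reduction in countably many charts and apply Lemma \ref{sard}(2).
Outside a negligible set, $0$ is never an eigenvalue.

Non-real eigenvalues are simple. So the remaining non-hyperbolic equilibria, with
their eigenvalues, lie on countably many smooth branches $(e(\mu),\lambda(\mu))$. By
Lemma \ref{sard}(1), it suffices to show that $\Re\lambda$ cannot be flat at a point
$\mu_1\in\Pc$ where $\lambda\in i\R\setminus\{0\}$. Assume that it is, and write
$e=e(\mu_1)$.

\step{Step 2: Setting (A)}
For the parameter $\mu_1+\epsilon(1,-e)$, the function $e$ is still an equilibrium,
and the eigenvalue is $\lambda(\mu_1)+\epsilon$. This is a contradiction.

\step{Step 3: Setting (B)}
If $f$ is affine over $I$, then $I=S^1$ and $f_u<0$, so the spectrum lies in the open
left half-plane. Otherwise, let $J\subset I$ be a regular arc. For
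$v\in C_c^\infty(J)$, the function $e+v$ is an equilibrium for a forcing term in $\Pc$,
which depends smoothly on $v$. So $\Re\lambda$ is flat at $v=0$.

The eigenvalue problem is the periodic system $U'=M(x,e+v,\lambda)U$, where
$$M(x,u,\lambda)=\begin{pmatrix}-\Phi_u&1\\ \lambda-R_u&0\end{pmatrix}~.$$
Let $U^*$ be the periodic row vector solving $(U^*)'=-U^*M$. We normalize it by
$\int U^*E_{21}U\,dx=1$, where the $E_{ij}$ are the elementary matrices. This is
possible because $\lambda$ is simple. Since $M$ is polynomial in $u$, the triple
$(\lambda,U,U^*)$ is a smooth function of $v\in L^\ell$ for large $\ell<\infty$, and
$U$, $U^*$ take their values in $C^0(S^1)$. The derivative of $\lambda$ in the direction
$\dot v$ is $-\int U^*M_uU\,\dot v\,dx$. For every matrix $N(x,\lambda)$, we have
$$(U^*NU)'=U^*(N_x+[N,M])U~.$$

We argue as in Lemma \ref{adm}, changing the value $v(x)$ by a modification which is
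small in $L^\ell$. Consider the matrices $N$ for which $\Re(U^*NU)$ is flat in $v$ at
each point of $J$. They include all the $\partial_u^kM$, $k\geq1$. They are stable
under brackets with these matrices and under $N\mapsto N_x+[N,M]$. Here and below,
$M$ and its derivatives are taken at $u=e(x)$. So $\Re(U^*NU)=0$ on a real Lie algebra
$\mathfrak l$ of matrix functions, which is a $C^\infty(J,\R)$-module, contains the
$\partial_u^kM$ and is stable under $N\mapsto N_x+[N,M]$.

If $n\leq1$, then $E_{21}\in\mathfrak l$, and $[M,E_{21}]$ shows that
$E_{11}-E_{22}\in\mathfrak l$. If $n\geq2$, then $E_{11}+\kappa E_{21}\in\mathfrak l$ for
some real $\kappa(x)$. Replacing $U$ by $(\mathrm{Id}-\kappa E_{21})U$ turns this matrix
into $E_{11}$. In both cases, $\mathfrak l$ contains a constant real diagonal matrix $D$
with distinct diagonal entries. The off-diagonal entries of $M$ are $1$ and
$z=\lambda-\rho(x)$, with $\rho$ real.

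From $[D,M]$ and $[D,[D,M]]$, we get $E_{12},zE_{21}\in\mathfrak l$. Since $z\notin\R$,
these two matrices generate $\mathfrak{sl}_2(\mathbb C)$ over $\R$. Hence
$\operatorname{tr}(NUU^*)=0$ for all traceless $N$, and $UU^*$ is a scalar matrix. This
is impossible, because it has rank one.
\end{demo}

\noindent{\bf Proof of Theorems \ref{thA} and \ref{thB}:}
By Propositions \ref{nodegA}, \ref{nodegB} and \ref{equil}, outside a negligible set,
all the equilibria and periodic orbits are hyperbolic and there is no homoindexed
orbit. In setting (B), $f+h$ is dissipative for every $h$. We conclude by Theorem
\ref{thJR}(1). \hfill$\square$

\medskip
\noindent{\bf Proof of Proposition \ref{sharp}:}
If $g$ is identically zero, we use the function $f$ constructed below for $g=1$.
Otherwise, choose $u_*$ with $g(u_*)\neq0$, and set $w(u)=\int_{u_*}^uds/g(s)$ for $u$
near $u_*$. Let $f$ be smooth, equal to $-u^3$ outside a compact set, and equal to
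$$g(u)w(u)+p-\frac{g'(u)}{g(u)}\,p^2$$
near $(u_*,0)$. For solutions which are $C^1$-close to $u_*$, the equation is
equivalent to
$$w_t=w_{xx}+w_x+w+h(x)~.$$
The eigenvalues $1-n^2+in$, $n\in\mathbb Z$, of the linear part do not vanish. So there
is an equilibrium $w_h$, which is small in $C^1$ when $h$ is small in $C^0$. For all
small $\epsilon>0$, the function $w_h(x)+\epsilon\cos(x+t)$ is a periodic solution.
\hfill$\square$

\appendix
\section{A Sard theorem for flat functions}\label{app}

In the following lemma, the maps are smooth and defined on open sets, and only the
parameters $\mu\in\Pc$ are considered.

\begin{lemma}\label{sard}
1) The zeros of a real function $d(\mu)$ at which it is not flat form a negligible
set.\\
2) Let $d(s,\mu)\in\R^k$, with $s\in\R^k$. The parameters $\mu$ for which, at some $s$,
$d=0$, $Dd$ is onto and $D_sd$ is not, form a negligible set.\\
3) Let $d(s,\mu)\in\R$, with $s\in\R$. For $\mu_1$ outside a negligible set, each $s_1$
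such that $d=d_s=0$ at $(s_1,\mu_1)$ has the following property. There is a smooth
function $\sigma(\mu)$, with $\sigma(\mu_1)=s_1$, such that $d(\sigma(\mu),\mu)$ and
$d_s(\sigma(\mu),\mu)$ are flat at $\mu_1$.
\end{lemma}

\begin{demo}
1) At such a zero, some iterated derivative $G$ of $d$ in the directions $\nu_j$
(possibly $d$ itself) satisfies $G=0$ and $\partial_{\nu_n}G\neq0$ for some $n$. Each of
these countably many sets is an $F_\sigma$. It meets every line parallel to $\nu_n$ in a
countable set.

2) At such a point, $Dd$ is already onto on
$\R^k\times\operatorname{span}(\nu_1,\dots,\nu_n)$ for some $n$. For fixed $n$, the
corresponding parameters form an $F_\sigma$, because $\R^k$ is $\sigma$-compact. In each
affine subspace parallel to this span, they are critical values of the projection from
the regular part of $\{d=0\}$, which is a manifold of dimension $n$. Sard's theorem
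applies.

3) If all the derivatives of $d$ vanish at $(s_1,\mu_1)$, we take $\sigma$ constant.
Otherwise, one of the countably many iterated derivatives $G$ of $d$ in the directions
$s$ and $\nu_j$ satisfies $G=0$ and $DG\neq0$ at this point. The case $G_s=0$ is excluded
by 2), outside a negligible set. The set $\{G=0,\ G_s\neq0\}$ is covered by countably many
smooth graphs $s=\sigma(\mu)$. We apply 1) to the restrictions of $d$ and $d_s$ to each of
them.
\end{demo}

\end{document}
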